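\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\boundary}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\title{Counting T-tessellations on $k$ lines by pinning their segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kahn's bound on the number of T-tessellations supported by $k$ given lines, in the form $(36k/\ln k)^k$. Prescribing one point of each segment leaves at most $18^k$ tessellations, and a small part of the tree of births prescribes such points. The same two facts show that the worst-case number of tessellations is $(k/(e\ln k))^k e^{o(k)}$.
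\end{abstract}

\section{Introduction}
\label{intro}

In a map of agricultural fields, a border usually stops where it runs into another one, so that the vertices look like the letter T. \citet{KK} model such patterns by the \emph{completely random T-tessellation} (CRTT) and its Gibbsian modifications. These measures are defined by summing over all T-tessellations supported by a Poisson set of lines. To normalise them, one has to know that $k$ lines cannot support too many tessellations.

\bigskip

The earlier polygonal Markov fields of \citet{ACS} include a random T-tessellation with an explicit normalising constant. No such formula is known for the CRTT. Its existence is due to \citet{Kahn}, who proved the bound \eqref{kahn} below; to our knowledge, his is the only proof so far.

Kahn sweeps the domain from left to right, calls \emph{parent} of a segment the segment on which it starts, and records the parents of only some of the segments. He then recovers the tessellation exactly. This takes a perturbation to general position, three auxiliary pieces of data, and an algorithm that alternates backward extensions with forward cuts while preserving a list of invariants. As the output is not known to be the right tessellation, a further argument repairs the encoding line by line.

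A neighbouring problem is to count the \emph{rectangulations} of $n$ points, that is, the subdivisions of a rectangle by $n$ axis-parallel segments, one through each point. \citet{ABP} proved that there are $O(20^n/n^4)$ of them, using the deletion and reinsertion method that \citet{SS} had developed for triangulations. The base of the exponential was lowered by \citet{Ackerman} and by \citet{AP}.

\medskip

This article reduces the first problem to a version of the second. We keep Kahn's tree of births, and his idea of omitting the parent of a segment when one of its children is recorded. But we do not try to recover the tessellation. We only recover one point on each segment, and then count by deletion and reinsertion. That count is the argument for rectangulations, carried over to arbitrary directions, and we prove it in full. No reconstruction algorithm and no general position assumption are needed.

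\medskip

Section~\ref{res} states the bound, outlines the strategy and recalls the application to Gibbs measures. Section~\ref{notations} fixes the vocabulary, and Section~\ref{proof} contains the whole proof. Section~\ref{perspectives}, which the proof does not use, finds the worst-case number of tessellations up to a subexponential factor.

\section{Main result, strategy and motivation}
\label{res}

\subsection{Main theorem}

Fix a compact convex set $W\subset\mathbb{R}^2$ with non-empty interior $\mathring W$ and boundary $\boundary$. Consider a subdivision of $W$ into finitely many convex cells by straight inner edges, and call \emph{segment} a maximal union of aligned contiguous inner edges. The subdivision is a \emph{T-tessellation} if:
\begin{itemize}
\item each vertex in $\mathring W$ has exactly three edges, two of them aligned, and each vertex on $\boundary$ has exactly one inner edge;
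\item no line carries two segments.
\end{itemize}
For a finite set of lines $L$, let $\mathcal{T}(L)$ be the set of T-tessellations with one segment on each line of $L$ and no other segment. Put
\[
\N(k)=\sup_{\#L=k}\#\mathcal{T}(L).
\]

\begin{thm}
\label{main}
For every $k\geq 2$,
\begin{equation}
\label{bound}
\N(k)\leq\left(\frac{36\,k}{\ln k}\right)^{k}.
\end{equation}
In particular, for every $\epsilon>0$ there is a constant $C$, depending only on $\epsilon$, such that for every $k\geq2$,
\begin{equation}
\label{kahn}
\N(k)\leq C^k\left(\frac{k}{(\ln k)^{1-\epsilon}}\right)^{k-k/\ln k}.
\end{equation}
\end{thm}

Bound \eqref{kahn} is the main theorem of \citet{Kahn}. To deduce it from \eqref{bound}, note that $\ln k>1$ for $k\geq 3$, so that
\begin{equation}
\label{compare}
\left(\frac{k}{(\ln k)^{1-\epsilon}}\right)^{k-k/\ln k}
\geq\left(\frac{k}{\ln k}\right)^{k-k/\ln k}
\geq\left(\frac{k}{\ln k}\right)^{k}k^{-k/\ln k}
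=\left(\frac{k}{e\ln k}\right)^{k}.
\end{equation}
Hence $C=36e$ works for all $k\geq3$, and the single value $k=2$ is absorbed by enlarging $C$ if necessary. Removing $\epsilon$ is not the main gain: a closer optimisation at the end of Kahn's proof would remove it too.

\bigskip

The strategy has two steps. First, once each segment is required to go through a given point of its line, at most $18^k$ tessellations remain (Lemma~\ref{pinned}). Second, knowing that one segment starts on another locates \emph{both} of them. So we choose a set of $u$ segments, the hubs, such that every other segment starts on a hub or on the boundary, and every hub is the starting place of one of these other segments. Saying where the non-hubs start then locates everything, and there are at most $(u+1)^{k-u}$ ways to say it (Lemma~\ref{record}). The logarithm in \eqref{bound} comes from maximising this quantity over $u$.

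\subsection{Motivation: completely random T-tessellations}

Let $\mathbf{L}$ be a Poisson process of lines meeting $\mathring W$, almost surely distinct, with mean number of lines $\tau<\infty$. Given a measurable real energy $H$ on T-tessellations, \citet{KK} consider the measure
\[
\mu_H(A)=Z_H^{-1}\,\mathbb{E}\Bigg[\sum_{T\in\mathcal{T}(\mathbf{L})}\mathbf{1}_A(T)\,e^{-H(T)}\Bigg],
\]
where $Z_H$ is meant to make the total mass one. The CRTT is the case $H=0$. We recover Kahn's existence theorem.

\begin{cor}
If there is a real $c$ such that $H(T)\geq ck$ whenever $T$ has $k$ segments, then $Z_H$ is finite for every $\tau$.
\end{cor}

\begin{proof}
We have $Z_H\leq\sum_{k\geq0}e^{-\tau}\frac{\tau^k}{k!}\,e^{-ck}\N(k)$, with $\N(0)=\N(1)=1$. By \eqref{bound} and $k!\geq(k/e)^k$, the term of index $k\geq2$ is at most $(36\,e^{1-c}\tau/\ln k)^k$. So the series converges.
\end{proof}

\section{Notations and generalities on T-tessellations}
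\label{notations}

Let $L$ be a set of $k$ lines. We assume that they all meet $\mathring W$, since $\mathcal{T}(L)$ is empty otherwise. The lines may be parallel or concurrent. The \emph{crossroads} of $l\in L$ are the finitely many points of $l\cap W$ that lie on $\boundary$ or on another line of $L$. Any other point of $l\cap W$ is called a \emph{pin} on $l$.

\begin{defn}
A \emph{configuration} on $L$ is a family $S=(s_l)_{l\in L}$ of pairwise disjoint, non-empty, \emph{open} segments $s_l\subset l\cap\mathring W$ whose endpoints are all \emph{blocked}: each lies on $\boundary$ or in another segment of the family. A \emph{junction} of $s_l$ is a point of $s_l$ that is an endpoint of another segment.
\end{defn}

The relative interiors of the segments of a T-tessellation form a configuration. Indeed, a point common to two of them would be a vertex of degree at least four, and an endpoint in $\mathring W$ lies inside the segment that forms the bar of its T. As the segments determine the tessellation, it is enough to count configurations. Note that the endpoints of $s_l$ are crossroads of $l$, and that several segments of a configuration may end at the same point.

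\medskip

Choose an axis of abscissas perpendicular to no line of $L$, so that \emph{left} and \emph{right} make sense on each line. In a configuration, the line $l$ is \emph{born} at the left endpoint of $s_l$. If that point lies in $s_m$, then $m$ is the \emph{parent} of $l$, and $l$ is a \emph{child} of $m$. Otherwise the point lies on the boundary, and the parent of $l$ is $\boundary$. Since segments are open, a child of $m$ is born strictly to the right of the birth point of $m$. This is Kahn's \emph{tree of births}.

\section{Encodings and result}
\label{proof}

\subsection{Preliminary count: pinned segments}

\begin{lem}
\label{pinned}
Fix a pin $p_l$ on each of the $k$ lines $l\in L$. At most $18^k$ configurations on $L$ satisfy $p_l\in s_l$ for all $l$.
\end{lem}

\begin{proof}
Call these configurations \emph{pinned}, and let $n$ be their number. We use induction on $k$, the case $k=0$ being trivial.

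Say that a segment is \emph{light} if it has at most two junctions. A configuration has $2k$ endpoints, each lying in at most one segment, so at most $2k/3$ of its segments are not light. Hence there are at least $nk/3$ pairs $(S,l)$ with $S$ pinned and $s_l$ light.

\smallskip

\emph{Deletion.} Given such a pair, let $a$ and $b$ be the numbers of junctions of $s_l$ to the left and to the right of $p_l$. Erase $s_l$. Take the endpoints that lay in $s_l$ one after another, and slide each outwards along its own line to the first position where it is blocked, by $\boundary$ or by one of the current segments. (This may be its initial position.) The segments stay disjoint. As they only grow, a blocked endpoint stays blocked. We thus get a pinned configuration $S'=(s'_m)$ on $L\setminus\{l\}$. For each $m\neq l$, since $l$ and $m$ share at most one point, one of the following holds:
\begin{itemize}
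\item[(i)] the closure of $s_m$ misses $s_l$, and $s'_m=s_m$;
\item[(ii)] $l$ and $m$ meet at a point of $s_l$ that is an endpoint of $s_m$, and only this endpoint of $s_m$ may have moved.
\end{itemize}

\emph{Reinsertion.} We claim that $(l,S',a,b)$ determines $S$. Let $X$ be the finite set of points of $l$ that lie on $\boundary$ or in the closure of a segment of $S'$. Both endpoints of $s_l$ belong to $X$. By (i) and (ii), the points of $X$ in $s_l$ are exactly its junctions. So $s_l$ runs from the $(a+1)$-th point of $X$ on the left of $p_l$ to the $(b+1)$-th point of $X$ on its right. Then, in both cases (i) and (ii), $s_m$ is the connected component of $s'_m\setminus s_l$ that contains $p_m$. This proves the claim.

\smallskip

There are $k$ choices for $l$, at most $18^{k-1}$ for $S'$ by induction, and six for $(a,b)$ since $a+b\leq2$. Therefore $nk/3\leq 6k\cdot18^{k-1}$, that is, $n\leq18^k$.
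\end{proof}

\subsection{Main encoding}

Given a configuration, go through the lines by decreasing abscissa of birth, so that children come before their parent. Declare a line to be a \emph{hub} if at least one of its children is not a hub. (This is the usual labelling of a game tree by winning and losing positions.) By construction:
\begin{itemize}
\item the parent of a non-hub is a hub or the boundary;
\item every hub is the parent of a non-hub.
\end{itemize}
The \emph{record} of the configuration is the pair $(U,f)$, where $U\subset L$ is the set of hubs and $f:L\setminus U\to U\cup\{\boundary\}$ gives the parent of each non-hub.

\begin{lem}
\label{record}
A record determines a pin $p_l$ on each line $l$, such that $p_l\in s_l$ in every configuration with this record. Consequently, at most
\begin{equation}
\label{count}
18^k\binom{k}{u}(u+1)^{k-u}
\end{equation}
configurations on $L$ have exactly $u$ hubs.
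\end{lem}

\begin{proof}
If $l$ is not a hub, let $q_l$ be its birth point. The record determines it: it is the intersection of $l$ with $f(l)$, or the left end of $l\cap W$ if $f(l)=\boundary$. If $l$ is a hub, let $q_l$ be the leftmost of the points $q_m$ with $f(m)=l$; this point lies in $s_l$. In both cases, $s_l$ covers $l$ just to the right of $q_l$, and hence up to the next crossroad of $l$. Take for $p_l$ the midpoint between $q_l$ and that crossroad.

There are at most $\binom{k}{u}(u+1)^{k-u}$ records with $u$ hubs. By Lemma~\ref{pinned}, each comes from at most $18^k$ configurations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $t=u+1$. The inequality $x\leq e^{x-1}$ at $x=t\ln k/k$, raised to the power $k$, reads $t^k\leq(k/(e\ln k))^k\,k^t$. Thus
\begin{equation}
\label{calc}
(u+1)^{k-u}=t^{k-t+1}\leq t\left(\frac kt\right)^{t}\left(\frac{k}{e\ln k}\right)^{k}.
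\end{equation}
The same inequality at $x=k/t$ gives $t\,(k/t)^t\leq te^{k-t}\leq e^k$. So $(u+1)^{k-u}\leq(k/\ln k)^k$ for every $u$, and summing \eqref{count} over $u$ yields
\[
\#\mathcal{T}(L)\leq18^k\cdot2^k\left(\frac{k}{\ln k}\right)^k .
\]
This is \eqref{bound}, from which \eqref{kahn} was deduced in Section~\ref{res}.
\end{proof}

\section{Optimality remarks and perspectives}
\label{perspectives}

\citet{Kahn} showed with a grid that his bound is close to optimal, leaving a gap at least exponential in $k$. The two lemmas above show that the grid has the right exponential constant.

\begin{thm}
\label{sharp}
For $k\geq3$ we have $\N(k)\geq(k/(e\ln k))^k$, and as $k\to\infty$,
\[
\N(k)=\left(\frac{k}{e\ln k}\right)^{k}e^{o(k)}.
\]
\end{thm}

\begin{proof}
The lower bound is Kahn's example. Let $h=\lfloor k/\ln k\rfloor$, and take $h$ horizontal and $k-h$ vertical lines, all crossing a small square inside $\mathring W$. Make the horizontal segments full chords of $W$. They cut $W$ into $h+1$ strips, and each vertical segment may span any one strip, independently of the others. This gives $(h+1)^{k-h}\geq(k/\ln k)^{k-k/\ln k}$ tessellations, and \eqref{compare} concludes.

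\medskip

For the upper bound, put $r=k/\sqrt{\ln k}$. Each configuration has two sets of hubs, one for each orientation of the axis of abscissas. By \eqref{count}, the number of configurations for which one of these sets has more than $r$ elements is at most
\[
2\cdot36^k\,k^{k-r}=2\left(36\,k\,e^{-\sqrt{\ln k}}\right)^k,
\]
which is below $(k/(e\ln k))^k$ for large $k$.

Consider now a configuration with at most $r$ hubs for both orientations. A line that is a parent but not a hub has a hub as a child, so there are at most $r$ such lines. Hence at most $2r$ segments contain the left endpoint of another, and likewise for right endpoints. So the set $K$ of lines whose segment has a junction has at most $4r$ elements.

Fix $K$ and the record $(U,f)$, and thereby the pins. Every endpoint is blocked by $\boundary$ or by a segment on a line of $K$. So $(s_m)_{m\in K}$ is itself a pinned configuration on $K$, and Lemma~\ref{pinned} leaves at most $18^{4r}$ choices for it. It determines the rest: for $l\notin K$, the segment $s_l$ is the component of $(l\cap\mathring W)\setminus\bigcup_{m\in K}s_m$ that contains $p_l$.

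Since $r=o(k)$, we have $18^{4r}=e^{o(k)}$, and there are $e^{o(k)}$ choices for the sets $K$ and $U$. Moreover $t\,(k/t)^t=e^{o(k)}$ uniformly for $1\leq t\leq r+1$, so by \eqref{calc} there are at most $(k/(e\ln k))^ke^{o(k)}$ choices for $f$. None of these estimates depends on $L$, and the theorem follows.
\end{proof}

These results concern the worst set of lines. For typical Poisson lines, a heuristic argument of \citet{Kahn} suggests about $k^{k/2}$ tessellations, and we do not address that question. Lemma~\ref{pinned} may be of use there: up to a factor $18^k$, it reduces the problem to finding a small family of choices of pins such that every tessellation goes through one of them.

\end{document}
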